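# The isomorphism problem for context-free groups is in PSPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that polynomial space suffices to decide whether two context-free grammars for word problems define isomorphic groups. The previous bound, due to Sénizergues and Weiß, was doubly exponential space. Along the way we prove that a group with a grammar of size $N$ has no finite subgroup of order above $2^{O(N)}$, which is optimal. If the input is a virtually free presentation, for instance a finite extension of a free group, we compute a graph of finite groups in deterministic polynomial time and decide isomorphism in quasipolynomial time. For any fixed bound $c\ge 6$ on the index of the free subgroup, the problem is polynomial-time equivalent to graph isomorphism.

## 1 Introduction

Dehn's isomorphism problem asks whether two finite descriptions define isomorphic groups. It is undecidable for finite presentations in general, and even in classes of infinite groups where it is decidable, little is known about its complexity.

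The finitely generated virtually free groups form a natural test case. By the theorem of Muller and Schupp [18], completed by Dunwoody [8], they are exactly the groups with a context-free word problem. Such a group can be specified by a grammar or, less succinctly, by a *virtually free presentation*, which exhibits a free subgroup of finite index.

Krstić [15] proved that isomorphism of virtually free groups is decidable, and Sénizergues [21] gave a primitive recursive bound. The best bounds we know of are those of Sénizergues and Weiß [22]: doubly exponential space for grammars, and PSPACE for virtually free presentations. Later, Dietrich, Elder, Piggott, Qiao and Weiß [7] obtained the bound $\Sigma_3^{\mathsf P}$ for the subclass of plain groups, given by inverse-closed convergent length-reducing rewriting systems.

**Contribution.** Let $N$ be the size of the input. We prove the following.

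- **(A)** A group given by a grammar has finite subgroups of order at most $2^{O(N)}$ (Theorem 12). A graph of finite groups for it can be computed in polynomial space (Theorem 18).
- **(B)** From a virtually free presentation, a graph of finite groups can be computed in deterministic polynomial time (Theorem 19).
- **(C)** The isomorphism problem for groups given by context-free grammars is in PSPACE (Theorem 20).
- **(D)** The isomorphism problem for virtually free presentations can be solved in deterministic time $2^{(\log N)^{O(1)}}$ (Theorem 25). It is at least as hard as graph isomorphism, already for extensions of free groups by $\mathbb Z/6$ (Theorem 26).

| Input | Quantity or task | [22] | This paper |
|---|---|---|---|
| grammar | order of finite subgroups | doubly exponential | $2^{O(N)}$ |
| grammar | graph of groups | $\mathsf{NTIME}(2^{2^{O(N^2)}})$ | polynomial space |
| grammar | isomorphism | $\mathsf{DSPACE}(2^{2^{O(N^2)}})$ | PSPACE |
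| virtually free presentation | graph of groups | NP | P |
| virtually free presentation | isomorphism | PSPACE | also quasipolynomial time |

A virtually free presentation can be turned into a grammar in polynomial time, so (C) contains the PSPACE theorem of [22]. Result (A) answers the second and third questions at the end of [22].

Our approach is to describe an action on a tree by one integer for each generator of a triangular presentation. This is Dunwoody's technique of tracks [8]. We show that suitable integers are obtained by counting edges in sufficiently many minimal cuts of the Cayley graph, even if these cuts cross. For grammars, integers with $O(N)$ bits suffice, so we can search for them. For virtually free presentations we find the cuts by a variant of Whitehead's algorithm, using minimum cut computations as Roig, Ventura and Weil do [19].

We compare graphs of groups by slide moves, as in [22], and we name elements of finite subgroups by straight-line programs, as in [7]. For (D) we construct a complete invariant of slide equivalence that has quasipolynomial size. Bridson and Piwek [4] earlier used slide moves to obtain a complete invariant for free-by-(finite cyclic) groups.

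**Outline.** Section 2 fixes notation and collects the results we quote. Section 3 builds trees from cuts. Sections 4 and 5 treat the two kinds of input. Section 6 completes (A) and (B), and Section 7 proves (C) and (D).

## 2 Preliminaries

**Complexity.** Logarithms have base 2. A function computed in polynomial space may have exponentially long output. A constant number of stages, each working in space $N^{O(1)}$ on data of length $2^{N^{O(1)}}$, can be composed in polynomial space by recomputing bits on demand. We use Savitch's theorem freely.

**Grammars.** The size of a grammar is the number of variables and terminals plus the total length of the right-hand sides. Input grammars are promised to generate the set of words over $\Sigma$ that represent $1$ in a group $G$, where $\Sigma$ generates $G$ as a monoid. For a grammar of size $N$, membership of a word of length $\ell$ can be decided in space $(N+\log \ell)^{O(1)}$: pass to Chomsky normal form and apply the algorithm of [16].

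**Virtually free presentations.** Such a presentation consists of a basis $X$ of a free subgroup $F\le G$, a finite set $S\ni1$ of representatives for $F\backslash G$, and a table of equations $sa=x_{s,a}s'$. There is one equation for each $s\in S$ and $a\in X^{\pm1}\cup S$, with $x_{s,a}$ a word over $X^{\pm1}$ and $s'\in S$. These equations present $G$, and they yield the normal form $xs$ of any word in polynomial time. A finite subgroup acts freely on $F\backslash G$, so its order is at most $|S|$.

**Cayley graphs.** Throughout, $G$ is finitely generated and virtually free. A finite presentation $\langle A\mid R\rangle$ is *triangular* if $A\neq\emptyset$ and all relators are words of length three, not necessarily reduced. Any presentation becomes triangular at linear cost. Long relators are split using new generators, and short ones are padded with a generator $e$ subject to the relator $eee^{-1}$.

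The Cayley graph $\Gamma$ has vertex set $G$ and, for each $g\in G$ and $a\in A$, an edge labelled $a$ from $g$ to $ga$. Paths may traverse edges in either direction. A closed path reading a relator is a *triangle*. Filling in all triangles makes $\Gamma$ simply connected.

The ends of $\Gamma$ can be identified with those of a free subgroup of finite index. Hence every infinite subgroup of $G$ contains an element $f$ such that $f^n$ and $f^{-n}$ converge to distinct ends $f^{\infty}$ and $f^{-\infty}$.

### 2.1 Cuts and structure trees

For $C\subseteq G$, let $\overline C$ be its complement and $\delta C$ the set of edges between $C$ and $\overline C$. We call $C$ a *cut* if its *weight* $w(C)=|\delta C|$ is finite. Every end then lives in exactly one of $C$ and $\overline C$.

A *minimum cut for* two ends is a cut of least weight separating them. A cut is *minimal* if it is a minimum cut for some pair of ends. Both sides of a minimal cut are connected, since otherwise the component containing the relevant end would have smaller weight.

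The *corners* of two cuts $C,D$ are $C\cap D$, $C\setminus D$, $D\setminus C$ and $\overline C\cap\overline D$. The cuts *cross* if all corners are non-empty, and are *nested* otherwise. Writing $e(\cdot,\cdot)$ for the number of edges between two sets, we have

$$w(C\setminus D)+w(D\setminus C)=w(C)+w(D)-2\,e(C\cap D,\overline C\cap \overline D).\tag{1}$$

This holds edge by edge, so it remains true for any summable weights on pairs of vertices. Replacing $D$ by $\overline D$ gives

$$w(C\cap D)+w(C\cup D)\le w(C)+w(D).\tag{2}$$

**Lemma 1** ([24, Prop. 4.1]). *For every $K$, a given edge lies in $\delta C$ for only finitely many cuts $C$ of weight at most $K$ with both sides connected.*

**Lemma 2** ([6, Section II.1]). *Let $\mathcal N$ be a $G$-invariant set of pairwise nested partitions $\{C,\overline C\}$ of $G$ into non-empty sets. Suppose that any two vertices are separated by finitely many members. Then $G$ acts on a tree $T$ with edge set $\mathcal N$, and there is an equivariant map $\nu:G\to V(T)$ under which the two sides of the edge $\{C,\overline C\}$ pull back to $C$ and $\overline C$.*

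We call $T$ the *structure tree* of $\mathcal N$.

### 2.2 Bass–Serre theory

A *graph of finite groups* $\mathcal G$ is a finite connected graph with finite vertex groups $G_v$, edge groups $G_y=G_{\bar y}$, and an embedding $\iota_y:G_y\to G_{s(y)}$ for each oriented edge $y$ from $s(y)$ to $t(y)$. Groups and maps are given by tables. If $G$ acts on a tree without inversions, with finite stabilizers and finite quotient, then the quotient is a graph of finite groups with fundamental group $G$ [23].

If $y$ is not a loop and $\iota_y$ is onto, we may *collapse* $y$, absorbing $G_{s(y)}$ into $G_{t(y)}$. This preserves the fundamental group. We call $\mathcal G$ *reduced* if no collapse is possible.

Let $x\notin\{y,\bar y\}$ and $s(x)=s(y)$, and suppose that an inner automorphism $c$ of $G_{s(x)}$ maps $\iota_x(G_x)$ into $\iota_y(G_y)$. The *slide move* of $x$ along $y$ changes $s(x)$ to $t(y)$ and $\iota_x$ to $\iota_{\bar y}\iota_y^{-1}c\,\iota_x$.

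An *isomorphism* of graphs of groups consists of an isomorphism of the graphs and isomorphisms of the vertex and edge groups. These must commute with the embeddings up to inner automorphisms of the vertex groups.

**Proposition 3** ([9, Thm. 1.1], [11, Thm. 7.2]; see [22, Section 6]). *Two reduced graphs of finite groups have isomorphic fundamental groups if and only if slide moves carry the first to a graph of groups isomorphic to the second.*

## 3 Structure trees from length vectors

Fix a triangular presentation $\langle A\mid R\rangle$ of $G$, and put $\Theta=2|A|+6|R|$.

**Folding triangles.** The next definition and two lemmas restate Dunwoody's construction and counting argument [8] in the form we need.

**Definition 4.** A *length vector* is a map $\omega:A\to\{0,2,4,\dots\}$ such that the three side lengths of each relator satisfy the triangle inequalities.

Given $\omega$, replace each edge of $\Gamma$ labelled $a$ by a path of $\omega(a)$ unit edges, contracting it if $\omega(a)=0$. Then fold every triangle onto a tripod. That is, if its side lengths are $l_1,l_2,l_3$, identify the initial segments of length $(l_1+l_2-l_3)/2$ at the corner between the first two sides, and likewise at the other corners. Call the resulting graph $T_\omega$.

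We say that $\omega$ is *proper* if all vertex stabilizers of $T_\omega$ are finite.

**Lemma 5.** *The graph $T_\omega$ is a tree, on which $G$ acts without inversions and with finite quotient. Moreover, suppose that $G$ acts isometrically on a metric tree $T$ with finite point stabilizers, and that $p\in T$ is such that all $d(p,ap)$, $a\in A$, are even integers. Then $\omega(a)=d(p,ap)$ is a proper length vector.*

*Proof.* Colour each subdivision point by the parity of its position on its edge. All identifications respect this invariant colouring, so no edge is reversed. Contracting an edge, or folding two edges with a common origin, is surjective on fundamental groups. Hence $\pi_1(\Gamma)\to\pi_1(T_\omega)$ is onto. It kills all triangles, so $T_\omega$ is a tree. The quotient is clearly finite.

For the second statement, send $g$ to $gp$ and each subdivided edge isometrically to a geodesic. Geodesic triangles in $T$ are tripods, so we obtain an equivariant map $T_\omega\to T$. Thus the stabilizers in $T_\omega$ are finite. ∎

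For proper $\omega$, let $\mathcal G_\omega$ be the quotient graph of groups. Call a point of a subdivided edge *singular* if it is an endpoint of that edge or is sent to the centre of one of the tripods. A vertex of $T_\omega$ or $\mathcal G_\omega$ is *special* if it is the image of a singular point. A *transit vertex* is a non-special vertex of $\mathcal G_\omega$ with two outgoing edges.

**Lemma 6.** *At a transit vertex both embeddings are onto. After suppressing all transit vertices, at most $\Theta$ undirected edges remain. Every reduced graph of finite groups for $G$ has at most $\Theta$ undirected edges.*

*Proof.* A non-singular point is directly identified with another point only in the interior of a leg of a tripod. In that case its two adjacent unit edges are identified with those of the other point.

It follows that non-special vertices of $T_\omega$ have degree at most two. Their images are therefore leaves, or transit vertices with both embeddings onto.

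It also follows that every edge leaving a special vertex is represented by a unit edge at a singular point: follow a chain of identifications to its first singular point. There are at most $2|A|+2\cdot3|R|=\Theta$ orbits of such outgoing edges. After suppression, every edge has a special endpoint, since the graph is connected and contains a special vertex. This proves the second statement.

Finally, let $\mathcal G$ be reduced. Its Bass–Serre tree, with edges of length 2, gives a proper $\omega$ by Lemma 5. Suppressing and collapsing in $\mathcal G_\omega$ gives a reduced graph of groups with at most $\Theta$ edges. By Proposition 3, $\mathcal G$ has the same number of edges. ∎

**Uncrossing.** A *$k$-block* is an equivalence class of ends under the relation "not separated by any cut of weight less than $k$". A cut *splits* a set of ends if it separates two of them. A cut that splits a $k$-block has weight at least $k$, and it is minimal if equality holds.

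**Lemma 7.** *A minimal cut $C$ of weight $k$ splits exactly one $k$-block.*

*Proof.* If $C$ is a minimum cut for $\xi,\eta$, then these ends lie in a common $k$-block. Suppose that $C$ splits two $k$-blocks $B\ne B'$. Choose a cut $E$ of weight less than $k$ with $B$ in $E$ and $B'$ in $\overline E$. Then $C\cap E$ splits $B$ and $C\cup E$ splits $B'$. Their total weight is at least $2k$, contradicting (2). ∎

The *type* of $C$ is the unordered partition it induces on this block. If $C$ is a minimum cut for $\xi,\eta$, then every minimal cut of the same type separates $\xi$ and $\eta$.

Replacing crossing cuts by corners is a standard device [6, 8]. The point of the next lemma is that, for triangular presentations, it can be done without changing types.

**Lemma 8.** *Let $C,D$ be crossing minimal cuts. After possibly complementing $C$ or $D$, the corners $C\setminus D$ and $D\setminus C$ are minimal cuts with the types of $C$ and $D$ respectively, and no edge joins $C\cap D$ to $\overline C\cap\overline D$.*

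*Proof.* Let $k=w(C)$ and $k'=w(D)$, where we may assume $k\le k'$. Let $B$ and $B'$ be the blocks given by Lemma 7. We first show that the following is impossible:

(∗) In both pairs of opposite corners, one corner splits $B$ and the other splits $B'$.

Assume (∗). Both pairs have total weight at least $k+k'$. By (1), no edge joins opposite corners, and all four corners are minimal cuts, hence connected. Adjacent corners are joined by an edge, because their union is connected. So some closed path goes once around the four corners. It uses exactly one edge between $C\cap D$ and $C\setminus D$. On the other hand, each triangle stays within two adjacent corners and uses an even number of such edges. This contradicts simple connectivity.

Next we arrange that $C\cap D$ contains no end of $B\cup B'$. If $B=B'$, some corner contains no end of $B$, as (∗) fails, and we make it $C\cap D$.

If $B\ne B'$, then $C$ does not split $B'$. This follows from the weights if $k<k'$, and from Lemma 7 if $k=k'$. Complement $C$ if necessary so that $B'$ lives in $\overline C$. Both corners inside $\overline C$ then split $B'$. As (∗) fails, one of the corners inside $C$ contains no end of $B$. After possibly complementing $D$, this corner is $C\cap D$.

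Now $C\setminus D$ agrees with $C$ on $B$, and $D\setminus C$ agrees with $D$ on $B'$. Their weights are thus at least $k$ and $k'$, and (1) gives all the assertions. ∎

Let $c_C(a)$ be the number of edges labelled $a$ in $\delta C$. A list $C_1,\dots,C_m$ of minimal cuts is *sufficient* if every pair of distinct ends has a minimum cut of the form $gC_i$.

**Proposition 9.** *If $C_1,\dots,C_m$ is sufficient, then $\omega=2\sum_i c_{C_i}$ is a proper length vector. Moreover, some invariant nested set of minimal cuts has a structure tree with finite stabilizers and finite quotient.*

*Proof.* Identify each cut with its complement. Minimal cuts have weight at most $\max_i w(C_i)$, so by Lemma 1 they form a finite set $\mathcal O$ of orbits. The vector $c_C$ depends only on the orbit of $C$. So does the potential

$$\Phi(C)=\sum_{u\in C,\ v\notin C}(4|A|)^{-d(u,v)},$$

which is in the spirit of Bergman's norm [3]. The sum converges because $\Gamma$ has degree $2|A|$ and each geodesic from $C$ to $\overline C$ passes through $\delta C$. By the weighted form of (1), crossing cuts satisfy

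$$\Phi(C\setminus D)+\Phi(D\setminus C)<\Phi(C)+\Phi(D).$$

Consider the vectors $x\in\mathbb R_{\ge0}^{\mathcal O}$ satisfying two conditions:

1. $\sum_O x_Oc_O=\omega$.
2. For each $G$-orbit $\tau$ of types, the sum of the $x_O$ over the orbits $O$ with types in $\tau$ is twice the number of indices $i$ for which $C_i$ has type in $\tau$.

These vectors form a non-empty compact set. Choose $x$ in it minimizing $\sum_O x_O\Phi(O)$, and let $\mathcal N$ be the union of the orbits with $x_O>0$.

Suppose that $C,D\in\mathcal N$ cross. Move a small amount of mass from their orbits to the orbits of the two corners in Lemma 8. The lemma and (1) show that both conditions are preserved, while the potential decreases. Hence $\mathcal N$ is nested. By the second condition and sufficiency, any two distinct ends are separated by a member of $\mathcal N$.

Let $T$ and $\nu$ be given by Lemma 2, which applies by Lemma 1. The stabilizer of a member of an orbit $O$ acts freely on its edge boundary, so it has finite order $s_O$. Exactly $c_O(a)/s_O$ members of $O$ separate $1$ from $a$. Give the edges of $T$ in $O$ the length $x_Os_O$. Then

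$$d(\nu(1),a\nu(1))=\sum_Ox_Oc_O(a)=\omega(a).$$

By Lemma 5, it remains to show that vertex stabilizers are finite. Otherwise some vertex $v$ is fixed by an element $f$ with distinct ends $f^{\pm\infty}$. Choose $C\in\mathcal N$ separating these ends. After possibly inverting $f$, the edge $C$ lies between $v$ and $f^n\nu(1)$ for all large $n$. The edges $f^{-n}C$ then all lie on the finite path from $v$ to $\nu(1)$. So $C$ has infinite stabilizer, a contradiction. ∎

## 4 Bounds for context-free grammars

Let $G$ be given by a grammar of size $N$. At linear cost we may assume that all rules have the form $U\to U'U''$, $U\to a$ or $U\to\varepsilon$. We may also assume that every variable occurs in a derivation of a terminal word from the start symbol $U_0$. All words derived from a variable then represent the same element of $G$, its *value*.

The following presentation goes back to Hotz [14].

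**Lemma 10.** *One can compute in polynomial time a triangular presentation $\langle A\mid R\rangle$ of $G$ of size $O(N)$ in which $A$ contains the terminals and the variables. For each $a\in A^{\pm1}$ one can compute in polynomial space a word $u_a\in\Sigma^*$ of length $2^{O(N)}$ representing $a$.*

*Proof.* Take the variables and terminals as generators, and the rules together with $U_0=1$ as relations. Pad short relators. The resulting group $G'$ maps onto $G$, and every word of the language is trivial in $G'$. Consequently each terminal has an inverse in $G'$ that is a word in $\Sigma^*$. Each variable also equals such a word. So $\Sigma^*$ maps onto $G'$, and $G'\to G$ is injective.

Let there be $n$ variables. Each variable $U$ has a derivation tree of height at most $n$, so it derives a word of length at most $2^n$. A shortest chain of rules from $U_0$ to $U$ gives a derivation of some $uUv$ with $u,v\in\Sigma^*$ and $|uv|\le n2^n$. Then $vu$ represents $U^{-1}$. Finally, each terminal occurs in a word of the language, so it is the value of a variable. ∎

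Muller and Schupp [18] used derivation trees to triangulate closed paths by short chords. We also use the fact that the chords have *few* different values.

**Lemma 11.** *There is a set $Y\subseteq G$, whose cardinality and diameter $\kappa$ are both at most $2^{O(N)}$, with the following property. Whenever three paths $P_1,P_2,P_3$ concatenate to a closed path in $\Gamma$, some translate $gY$ meets all three.*

*Proof.* Replace each letter $a$ on the closed path by $u_a$. This gives a word of the language, say of length $\ell$. For $0\le t\le \ell$, let $g_t\in G$ be the vertex reached after $t$ letters. The three paths correspond to intervals $[0,i]$, $[i,j]$ and $[j,\ell]$.

In a derivation tree, choose a lowest variable node whose span $[s,t]$ contains $[i,j]$. Then $s\in[0,i]$ and $t\in[j,\ell]$. If the node has children with spans $[s,m]$ and $[m,t]$, then $i<m<j$. Otherwise $t-s\le1$, so $i\in\{s,t\}$. Let $V_1$ consist of $1$ and the values of the variables. In both cases, each of the three intervals contains a position $r$ with $g_r\in g_sV_1$.

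Let $J$ be the set of elements represented by prefixes of the words $u_a$. For a position $r$ in the interval of $P_l$, we have $g_r\in vJ$ for some vertex $v$ of $P_l$. So $Y=V_1J^{-1}$ works. ∎

The first half of the next proof is the usual quasi-centre argument for hyperbolic groups [5, III.Γ.3]. The second half resembles the centroid argument for the rapid decay property [20].

**Theorem 12.** *If the word problem of $G$ has a context-free grammar of size $N$, then every finite subgroup $H\le G$ has order at most $2^{O(N)}$.*

*Proof.* Choose a vertex $o$ minimizing the $H$-invariant function $\rho(o)=\max_{h\in H}d(o,h)$. We claim that $d(o,o')\le4\kappa+1$ for all $o'\in Ho$.

Otherwise, choose a vertex $m$ on a geodesic $[o,o']$ at distance more than $2\kappa$ from both ends. Let $h\in H$. Lemma 11, applied to a geodesic triangle, gives a vertex $p\in[o,o']$ within distance $\kappa$ of both $[o,h]$ and $[o',h]$. By symmetry, assume that $m$ lies between $o$ and $p$. Take $p'\in[o,h]$ with $d(p,p')\le\kappa$. Then

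$$d(m,h)\le \big(d(o,p)-d(o,m)\big)+\kappa+\big(d(o,h)-d(o,p')\big)\le d(o,h)-d(o,m)+2\kappa<\rho(o).$$

As $h$ was arbitrary, this contradicts the choice of $o$.

For $h\in H$, fix a geodesic $P_h$ from $o$ to $ho$. Put $M=(4\kappa+2)|Y|$, so that $|P_hY^{-1}|\le M$. For $g\in G$ let

$$E_g=\{(x,y)\in H^2 : gY \text{ meets } xP_{x^{-1}y}\}=\{(x,y)\in H^2: x^{-1}g\in P_{x^{-1}y}Y^{-1}\}.$$

Fixing $(x,y)$ leaves at most $M$ choices of $g$. Fixing $g$ and $x^{-1}y$ leaves at most $M$ choices of $x$. Hence

$$\sum_g|E_g|\le M|H|^2\qquad\text{and}\qquad |E_g|\le M|H|.$$

By Lemma 11, for each $(x,y,z)\in H^3$ there is a $g$ with $(x,y),(y,z),(z,x)\in E_g$. For fixed $g$, the number of such triples is the trace of the cube of the adjacency matrix of $E_g$. This is at most the cube of its Frobenius norm, namely $|E_g|^{3/2}$. Therefore

$$|H|^3\le\sum_g|E_g|^{3/2}\le M^{3/2}|H|^{5/2},$$

and $|H|\le M^3\le2^{O(N)}$. ∎

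The bound is optimal. The word problem $(a^{2^n})^*$ of $\mathbb Z/2^n$ has a grammar of size $O(n)$.

**Lemma 13.** *Every minimal cut has weight at most $K=2|A|(\kappa+1)|Y|^2\le2^{O(N)}$.*

*Proof.* Let $\mathrm B(r)$ be the ball of radius $r$ about $1$. Given ends $\xi\ne\eta$, choose $r$ such that they live in different components of $\Gamma-\mathrm B(r)$. Let $D$ be the component of $\Gamma-\mathrm B(r+2\kappa)$ containing $\xi$. Choose $u\in D$ with $d(1,u)=r+2\kappa+1$ and a geodesic $P_1$ from $1$ to $u$. Let $Z$ be the union of the sets $pY^{-1}Y$, where $p$ runs over the last $\kappa+1$ vertices of $P_1$.

Every path $P_3$ from $D$ to $1$ meets $Z$. Indeed, join $u$ to its initial vertex by a path $P_2$ in $D$, and take $gY$ as in Lemma 11. A vertex $p\in gY\cap P_1$ is within distance $\kappa$ of $D$, so it is among the last $\kappa+1$ vertices of $P_1$. Thus $gY\subseteq pY^{-1}Y\subseteq Z$.

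The set $Z$ lies within distance $2\kappa$ of $u$, hence in the component of $\Gamma-\mathrm B(r)$ containing $\xi$. So the component of $\Gamma-Z$ containing $1$ contains $\eta$ and misses $D$. It separates the two ends and has weight at most $2|A||Z|\le K$. ∎

**Proposition 14.** *There is a proper length vector with entries at most $2^{O(N)}$.*

*Proof.* By Lemmas 1 and 13 there are finitely many orbits of minimal cuts, so a sufficient list exists. Take the structure tree of Proposition 9 and subdivide each edge to remove inversions. For $a\in A$, the path from $\nu(1)$ to $a\nu(1)$ now contains at most $2K$ edges of each orbit.

Collapse orbits of edges until the quotient is reduced. Stabilizers remain finite, and by Lemma 6 at most $\Theta$ orbits of edges survive. Give these edges length 2. Lemma 5 yields a proper length vector with entries at most $4K\Theta$. ∎

## 5 Finding cuts for virtually free presentations

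Now let $G$ be given by a virtually free presentation, and convert it to a triangular one. We assume $F\ne1$, since otherwise $\omega=0$ is proper. The graph $\Delta=F\backslash\Gamma$ has $|S|$ vertices and $|S||A|$ edges.

**Markings.** A *marking* consists of a basis $X$ of $F$ and an $F$-equivariant map $\varphi$ from $G$ to the vertex set $F$ of the Cayley tree $T_X$. We store it by writing on each edge of $\Delta$ the reduced word $\varphi(u)^{-1}\varphi(v)$, where a lift of that edge runs from $u$ to $v$. Normal forms provide an initial marking of polynomial size.

For $x\in X^{\pm1}$, let $C_x$ be the preimage under $\varphi$ of the set of reduced words starting with $x$. Its $F$-translates are the *half-spaces*, two for each edge of $T_X$. The weight $w(C_x)=w(C_{x^{-1}})$ is the number of occurrences of $x^{\pm1}$ in the stored words.

A *star cut* is a union of some of the sets $C_x$ and some of the $|S|$ vertices in $\varphi^{-1}(1)$. Star cuts correspond to vertex sets of the finite graph $W$ obtained from $\Gamma$ by contracting each $C_x$ and discarding the edges inside it.

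The graph $W$ is a version of the Whitehead graph, with vertex set $X^{\pm1}\sqcup V(\Delta)$. An edge of $\Delta$ from $s$ to $s'$ with word $y_1\cdots y_l$ contributes the edges $\{s,y_1\}$, $\{y_i^{-1},y_{i+1}\}$ for $i<l$, and $\{y_l^{-1},s'\}$. If $l=0$, it contributes $\{s,s'\}$. These edges inherit its label in $A$. So the vector $c_E$ of a star cut $E$ can be read off from $W$.

A marking is *tight* if, for every $x$, each star cut separating $C_x$ from $C_{x^{-1}}$ has weight at least $w(C_x)$. The next lemma adapts the Whitehead minimization of [10, 19].

**Lemma 15.** *A tight marking can be computed in polynomial time.*

*Proof.* By minimum cut computations in $W$, we either verify tightness or find a star cut $E$ that contains $C_x$, misses $C_{x^{-1}}$, and has $w(E)<w(C_x)$.

In the latter case, expand the vertex $1$ of $T_X$ to a new edge. Distribute the incident edges and the elements of $\varphi^{-1}(1)$ between its two endpoints according to $E$. Do the same equivariantly at all vertices. The $x$-edges now join the two orbits of vertices. Contracting them gives a tree on which $F$ acts freely with one orbit of vertices, that is, the Cayley tree of a new basis. We thus have a new marking.

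To obtain its words, insert the new letter or its inverse wherever the corresponding edge of $W$ leaves or enters $E$, and delete all letters $x^{\pm1}$. The words stay reduced, since contracting edges of a tree maps geodesics to geodesics. Their total length drops by $w(C_x)-w(E)\ge1$. So there are only polynomially many rounds. ∎

**Lemma 16.** *For a tight marking, every pair of distinct ends has a minimum cut that is an $F$-translate of a star cut.*

*Proof.* View a cut $D\ne\emptyset,G$ as a two-valued function. Say that it *crosses* an edge of $T_X$ if it is non-constant on both half-spaces of that edge. We begin with three observations.

(a) The cut $D$ is constant on all half-spaces sufficiently far from $1$, so it crosses finitely many edges. Indeed, vertices whose $\varphi$-images are equal or adjacent have bounded distance in $\Gamma$, so $D$ separates only finitely many such pairs.

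(b) If $D$ crosses no edge, it is a translate of a star cut. This is clear if $D$ is a half-space. Otherwise each edge has exactly one side on which $D$ is constant, and we orient it away from that side. Almost all edges point towards $1$, so there is a sink $v$. Then $D$ is constant on every $vC_y$.

(c) Let $H$ be a half-space of a crossed edge. Making $D$ constant on $H$ reduces the number of crossed edges. Indeed, neither this edge nor any edge inside $H$ is crossed afterwards. Any other edge has one side on which $D$ is unchanged, and on its other side $D$ was non-constant before.

*Step 1: $C_x$ is a minimum cut for $x^{\infty},x^{-\infty}$.* Take a minimum cut $D$ for these ends that crosses as few edges as possible, and suppose it crosses one. Among the half-spaces of crossed edges that contain at most one of the two ends, choose $H$ minimal under inclusion. Write $\overline H=vC_y$. By minimality, $D$ is constant on $vC_z$ for each $z\ne y$. After complementing $D$, we may assume $vC_{y^{-1}}\subseteq D$.

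Now $D\cap H$ is a translate of a star cut separating $C_{y^{-1}}$ from $C_y$. Tightness gives $w(D\cap H)\ge w(H)$, so $w(D\cup H)\le w(D)$ by (2). If $H$ contains one of $x^{\pm\infty}$, its edge lies on the axis of $x$, and that end lives in $vC_{y^{-1}}\subseteq D$. In any case, therefore, $D\cup H$ still separates the two ends. By (c), this contradicts the choice of $D$.

By (b), $D$ is the translate of a star cut by some $v$, which must lie on the axis. Tightness gives $w(D)\ge w(C_x)$, as required. In particular, all half-spaces are minimal cuts.

*Step 2: arbitrary ends $\xi\ne\eta$.* Again take a minimum cut $D$ crossing as few edges as possible. Suppose it crosses the edge of a half-space $H$. By Step 1, $H$ is a minimum cut for some ends $\zeta$ in $H$ and $\zeta'$ in $\overline H$.

Making $D$ constant on $H$, with the value it has at $\zeta$, does not increase its weight. To see this, assume by symmetry that $\zeta$ lives in $D$. Then $D\cap H$ separates $\zeta$ from $\zeta'$, so $w(D\cap H)\ge w(H)$, and (2) applies. The same holds for $\overline H$ and $\zeta'$.

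By (c), neither modified cut separates $\xi$ from $\eta$. So each modification changes the side of one of these ends. Up to renaming, $\xi$ lives in $H$, $\eta$ lives in $\overline H$, and $D$ separates $\xi$ from $\zeta$ and $\eta$ from $\zeta'$. Then $D$ separates $\zeta$ from $\zeta'$, whence $w(H)\le w(D)$. Thus $H$ is a minimum cut for $\xi,\eta$ that crosses no edge, a contradiction. Now apply (b). ∎

**Proposition 17.** *From a virtually free presentation, a proper length vector with polynomially bounded entries can be computed in polynomial time.*

*Proof.* Compute a tight marking. For distinct $y,z\in X^{\pm1}$, compute in $W$ a star cut $E_{y,z}$ of least weight separating $C_y$ from $C_z$. By Proposition 9, it is enough to show that these cuts form a sufficient list.

By Lemma 16, some minimum cut for $y^\infty,z^\infty$ is the translate of a star cut by a vertex $v$ on the line between these ends. If $v=1$, its weight is at least $w(E_{y,z})$. If $v=y^n$ with $n>0$, tightness shows that its weight is at least $w(C_y)\ge w(E_{y,z})$. The case $v=z^n$ is the same. So $E_{y,z}$ is minimal.

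For arbitrary distinct ends, let $vE$ be a minimum cut with $E$ a star cut. The ends live in $vC_y$ and $vC_z$ for some $y\ne z$. Then $vE_{y,z}$ is also a minimum cut for them. ∎

## 6 Main results: computing graphs of groups

**Theorem 18.** *The following problem can be solved in polynomial space.*

*Input: a context-free grammar of size $N$ for the word problem of a group $G$.*

*Output: a reduced graph of finite groups for $G$, with $O(N)$ edges and groups of order at most $2^{O(N)}$.*

**Theorem 19.** *The following problem can be solved in deterministic polynomial time.*

*Input: a virtually free presentation of a group $G$.*

*Output: a reduced graph of finite groups for $G$.*

**Reading off the quotient.** Both proofs use the following description of $T_\omega$. Let $\Pi$ consist of a symbol $*$ and the positions $(a,i)$ with $a\in A$ and $i\in\frac12\mathbb Z\cap[0,\omega(a)]$. Then $G\times\Pi$ indexes the vertices of $\Gamma$, the subdivision points and the midpoints of unit edges, before any gluing.

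Attaching edges to their endpoints and folding triangles amounts to a list of rules

$$(g,\pi)\sim(gu,\pi')\quad\text{for all }g\in G,$$

where $u$ is a word of length at most two. Form a graph $\Lambda$ on $\Pi$ with one edge from $\pi$ to $\pi'$, labelled $u$, for each rule. Its size is polynomial in $|A|+|R|+\max\omega$. Its components correspond to the vertices and edges of $G\backslash T_\omega$.

Choose a root in each component. For each $\pi$, let $t_\pi$ be the label of a shortest path from its root to $\pi$. For a root $\rho$, the stabilizer of the class of $(1,\rho)$ consists of the values of closed paths at $\rho$. So it is generated by the words

$$t_\pi\,u\,t_{\pi'}^{-1}\tag{3}$$

for the edges of that component. If the root $(a,i)$ is a midpoint, its edge group has the embeddings $h\mapsto t_\pi ht_\pi^{-1}$, where $\pi=(a,i\pm\frac12)$.

*Proof of Theorem 19.* Compute $\omega$ by Proposition 17, and then $\Lambda$ and the words (3). Each stabilizer has at most $|S|$ elements. Using normal forms, we list them by breadth-first search and compute all tables of $\mathcal G_\omega$. Finally we collapse edges until the result is reduced. ∎

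*Proof of Theorem 18.* Use the presentation of Lemma 10. For $b=1,2,\dots$, run through all length vectors with entries at most $2^b$. For each, test whether all stabilizers have order at most $2^b$. By Theorem 12 and Proposition 14, a test succeeds for some $b=O(N)$.

Each test can be done in space $(N+b)^{O(1)}$, as follows. Components and lexicographically first shortest paths in $\Lambda$ are computable in this space, and hence so are the words (3). By the reachability lemma of Babai and Szemerédi [2], every element of a finite group $H$ is the value of a straight-line program of length at most $(1+\log|H|)^2$ over any given generating set. Here a step of a program loads a generator, or multiplies or inverts earlier values.

For each component of $\Lambda$, consider all programs of length at most $(b+1)^2$ over the words (3), together with the empty word. Each program has a description with $(N+b)^{O(1)}$ bits and expands to a word of length $2^{(N+b)^{O(1)}}$. After substituting the words $u_a$, we can compare values by the membership test of Section 2. The stabilizer has order at most $2^b$ if and only if there are at most $2^b$ distinct values and they are closed under multiplication. Both conditions are checked by looping over programs.

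Once a test succeeds, number the elements of each stabilizer in the order of their first programs. This gives polynomial-space access to the tables of $\mathcal G_\omega$. In a further stage, suppress the transit vertices. To evaluate an embedding, follow one element along a chain of transit vertices, storing only the current edge and element. By Lemma 6, $O(N)$ edges remain.

From now on we store a *short description*. It consists of the underlying graph, pointers to the group tables, a generating set of $O(N)$ elements for each edge group, and the images of these generators under both embeddings. It has polynomial size. A homomorphism given on generators can be evaluated in polynomial space, by a reachability search on pairs consisting of an element and its image. So we can test for collapses and perform them on the short description until it is reduced. Then we print the tables. ∎

## 7 Slide moves and the isomorphism problem

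**Theorem 20.** *The isomorphism problem for context-free groups is in PSPACE. The input consists of two context-free grammars that are promised to generate word problems of groups.*

*Proof.* Compute short descriptions of two reduced graphs of groups as above. A slide move changes neither the groups nor the number of edges. It can be checked and carried out on a short description in polynomial space.

Non-deterministically apply slide moves to the first description. Then guess an isomorphism to the second. It is specified by a graph isomorphism, the images of $O(N)$ generators of each group, and one conjugating element for each oriented edge. We verify it in polynomial space by running through the tables. Proposition 3 and Savitch's theorem finish the proof. ∎

For (D) we cannot afford to search through sequences of slide moves, so we construct an invariant.

**Separating the edge groups.** Let $\mathcal G$ be a graph of finite groups. Fix a list $\mathcal H$ of pairwise non-isomorphic finite groups that contains a copy of each edge group, and let $H\in\mathcal H$.

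An *$H$-port* is an embedding of $H$ into some vertex group $G_v$, taken up to conjugation in $G_v$. The group $\operatorname{Aut}(H)$ acts on ports by precomposition. An oriented edge $y$ and an embedding $j:H\to G_y$ give a pair of ports $(\iota_yj,\iota_{\bar y}j)$, called an *$H$-link* of $y$.

Let $\Omega_H$ be the set of $H$-ports modulo the equivalence relation generated by the links of edges with $|G_y|>|H|$. The links of edges with $G_y\cong H$ generate an equivalence relation on $\Omega_H$, whose classes we call *regions*. Both relations are invariant under $\operatorname{Aut}(H)$.

Let $Z$ be a region and $Q_Z\le\operatorname{Aut}(H)$ its stabilizer. For each undirected edge with $G_y\cong H$ that has a link in $Z$, choose one such link. This gives a multiset $\sigma_Z$ of unordered pairs in $Z$, each determined up to $Q_Z$. The two entries of a pair may coincide.

In general, let a finite group $Q$ act on a finite set $Z$. A *system* is a finite multiset of pairs whose $Q$-translates form a connected graph on $Z$. Two systems are *equivalent* if they are related by a sequence of the following moves:

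- translating one pair by an element of $Q$;
- the *slide* $\{a,b\},\{b,c\}\to\{a,c\},\{b,c\}$.

Thus $\sigma_Z$ is a system for $Q_Z$, well defined up to equivalence.

**Lemma 21.** *Let $\mathcal G,\mathcal G'$ have the same vertices and vertex groups, and let $\mathcal H$ serve for both. The following are equivalent.*

1. *They are related by slide moves and an isomorphism that is the identity on vertex groups.*
2. *For every $H\in\mathcal H$, they have the same set $\Omega_H$, the same regions, and equivalent systems $\sigma_Z$.*

*Proof.* Up to such an isomorphism, an edge with group isomorphic to $H$ is determined by any one of its $H$-links. Sliding it means replacing a link $(p,p')$ by $(p'',p')$, where $(p,p'')$ is an $H$-link of another edge $y$.

Consider such a slide. For every $H'\in\mathcal H$, the $H'$-links of the moving edge change by composition with $H'$-links of $y$, and $|G_y|\ge|H|$. So no set $\Omega_{H'}$ and no region changes. Only the systems for $H$ involve the moving edge. They are unchanged if $|G_y|>|H|$, and they change by translations and a slide if $|G_y|=|H|$. This shows that 1 implies 2.

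Conversely, by sliding along edges with larger groups, an end of an edge with group $H$ can be moved to any port representing the same element of $\Omega_H$. So each slide in $\sigma_Z$ can be realized by slide moves, while a translation merely selects another link of the same edge. After transforming $\sigma_Z$ into $\sigma'_Z$, we move all ends in the same way to the ports used by $\mathcal G'$. Only the edges belonging to $\sigma_Z$ are moved. Do this for each $H$ and for one region in each $\operatorname{Aut}(H)$-orbit. Every edge is treated exactly once. ∎

**Merging a system.** Fix $Q$, $Z$ and $m\ge1$, and consider systems with $m$ pairs. We write $+$ and $-$ for addition and removal in multisets.

Let $P_1,P_2$ be multisets of points of $Z$. For $\theta\in Q$ and a point $p$ lying in both $P_1$ and $\theta P_2$, we call $P_1+\theta P_2-p$ a *merge* of $P_1$ and $P_2$. A *regrouping* replaces one merge of $P_1,P_2$ by another. Let $\approx$ be the equivalence relation generated by regroupings and translations.

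By connectivity, the pairs of a system $\sigma$ can be merged successively into one multiset $P(\sigma)$ of size $m+1$.

**Lemma 22.** *The multiset $P(\sigma)$ is unique up to $\approx$. Two systems $\sigma,\sigma'$ are equivalent if and only if $P(\sigma)\approx P(\sigma')$.*

*Proof.* Consider collections of multisets, each taken up to translation. Call two members adjacent if they meet a common orbit. We prove uniqueness for all connected collections, by induction on the number of members. Merging preserves connectivity, and the case of at most two members holds by definition.

Suppose there are at least three members, and compare two possible first merges. A merge contains a translate of each constituent. So if the two merges concern different pairs of members, they can be performed in either order with the same result up to translation, and induction applies. If they concern the same pair, connectivity provides a merge of a different pair, and we compare both with that one.

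Translating a pair does not affect $P(\sigma)$. The two sides of a slide have the common merge $\{a,b,c\}$. So equivalent systems give equivalent multisets.

Conversely, associate with a multiset $P$ the pairs of a spanning tree on its entries. Any two spanning trees are related by slides, since both can be slid to the star at a chosen entry. Spanning trees of $P_1$ and $\theta P_2$ together form a spanning tree of their merge. Hence regrouping preserves the equivalence class of the associated pairs, and for $P(\sigma)$ this class is that of $\sigma$. ∎

The next lemma shows that $O(\log|Q|)$ points of $P(\sigma)$ carry all the information.

**Lemma 23.** *Put $\ell=2\lfloor\log|Q|\rfloor+1$ and $k=2\ell+3$. To each system $\sigma$ with $m$ pairs one can assign, without making choices, a set $\mathcal K(\sigma)$ of multisets of at most $k$ points, such that $\sigma,\sigma'$ are equivalent if and only if $\mathcal K(\sigma)=\mathcal K(\sigma')$. It can be computed in time polynomial in $m$, $|Q|$ and $(2|Z|)^k$.*

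*Proof.* Call a non-empty multiset $P$ *generating* if the elements $\theta$ for which $\theta P$ meets $P$ generate $Q$. Call it *full* if, in addition, it has size $m+1$ and meets every orbit.

The multiset $P=P(\sigma)$ is full. Indeed, by connectivity its translates cover $Z$, and any two translates are joined by a chain of overlapping ones. If $\theta P$ meets $\theta'P$, then $\theta^{-1}\theta'$ is one of the stated generators. Every multiset equivalent to $P(\sigma)$ is also full, since it is obtained by merging an equivalent system, namely a spanning tree on its entries.

Any generating set of $Q$ contains one with at most $\log|Q|$ elements, and each of our generators is witnessed by two points. So each generating multiset contains a generating one of size at most $\ell$, which we call a *core*.

*Claim: all full multisets $P$ containing a given generating multiset $P_0$ are equivalent.*

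Let $z$ be an entry of $P-P_0$ and let $p\in P_0$. Then $P$ is a merge of $P-z$ and $\{p,z\}$. If $\theta p\in P_0$, another merge is $P-z+\theta z$. As $p$ varies, such elements $\theta$ generate $Q$. So $z$ can be moved anywhere in its orbit.

If this orbit meets $P-z$, we may first move $z$ onto a point of $P-z$. Merging $P-z$ and $\{p,z\}$ at $z$ then gives $P-z+p$. We can therefore transform $P$ into the multiset consisting of $P_0$, a fixed representative of each orbit missed by $P_0$, and further copies of a fixed point of $P_0$. This proves the claim.

Call a generating multiset a *node* if it has size at most $k$ and lies in a full multiset. The latter condition says that its size plus the number of orbits it misses is at most $m+1$. Define $\mathcal K(\sigma)$ as the set of nodes whose full extensions are equivalent to $P(\sigma)$. This set contains the cores of $P(\sigma)$, so it is non-empty. By the claim and Lemma 22, it is a complete invariant.

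To compute it, join two nodes if one contains the other, or if they differ by a translation or a regrouping. We show that $\mathcal K(\sigma)$ is a connected component of this graph.

First, adjacent nodes have equivalent full extensions. This is clear for inclusions and translations. For two merges of $P_1,P_2$, add to $P_1$ the entries needed to make the first merge full. The second merge then has the same size and meets the same orbits, so it is full too.

Second, all nodes inside a full multiset are connected. Each contains a core, and the union of two cores, taken with maximum multiplicities, is a node.

Finally, suppose that full multisets $P,P'$ are two merges of $P_1,P_2$. Fix a core of each. In $P_1$ and $P_2$, keep only the entries contributing to these cores and the at most four entries at which the merges take place. The two restricted merges have size at most $2\ell+3$. They are adjacent nodes contained in $P$ and $P'$ respectively. The case of a translation is immediate.

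So we build the graph of nodes, find a core of $P(\sigma)$, and output its component. This takes the stated time. ∎

**Proposition 24.** *Given two graphs of finite groups of total size $n$, one can compute in time $2^{O(\log^4n)}$ two graphs that are isomorphic if and only if the fundamental groups are isomorphic. If the vertex groups have bounded order, polynomial time suffices.*

*Proof.* Reduce both inputs, and let $q\ge2$ bound the orders of their vertex groups. A group of order at most $q$ has a generating set of size at most $\log q$. So all embeddings between two such groups can be listed in time $q^{O(\log q)}$. In particular, we can compute a common list $\mathcal H$.

For each input, form a relational structure with the following sorts of elements.

- The elements of the disjoint union of the vertex groups, with multiplication as a ternary relation.
- For each $H\in\mathcal H$, the embeddings $\alpha$ of $H$ into vertex groups. For each $h\in H$, a binary relation joins $\alpha$ to $\alpha(h)$.
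- The elements of each $\Omega_H$, joined to the embeddings that represent them.
- The regions $Z$, joined to their elements and coloured by the number of pairs in $\sigma_Z$.
- For each non-empty $\sigma_Z$, the members of $\mathcal K(\sigma_Z)$, joined to their points by relations that record multiplicities.

An isomorphism of the two structures restricts to a bijection of the vertices together with isomorphisms of the vertex groups. Such an identification of vertex groups commutes with the actions of the groups $\operatorname{Aut}(H)$. By Lemma 23, it extends to the structures exactly when condition 2 of Lemma 21 holds. By Lemma 21 and Proposition 3, the structures are therefore isomorphic if and only if the fundamental groups are. Isomorphism of relational structures reduces in polynomial time to graph isomorphism [17].

We have $|\operatorname{Aut}(H)|\le q^{\log q}$ and $|\Omega_H|\le nq^{\log q}$. Thus $k=O(\log^2q)$ in Lemma 23, and the total time is $(nq^{\log q})^{O(\log^2q)}$. Both assertions follow. ∎

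**Theorem 25.** *The isomorphism problem for groups given by virtually free presentations, or by graphs of finite groups, can be solved in deterministic time $2^{(\log N)^{O(1)}}$.*

*Proof.* Combine Theorem 19 and Proposition 24 with Babai's theorem [1, 13] that isomorphism of $n$-vertex graphs is decidable in time $2^{(\log n)^{O(1)}}$. ∎

With the bound $n^{O(\log n)}$ announced in [12], the running time becomes $2^{O(\log^8N)}$. The dependence on graph isomorphism cannot be avoided.

**Theorem 26.** *Fix $c\ge6$. The isomorphism problem for virtually free presentations with $|S|\le c$ is equivalent to graph isomorphism under polynomial-time many-one reductions. Hardness holds already for groups $F\rtimes\mathbb Z/6$.*

*Proof.* Finite subgroups have order at most $c$, so Theorem 19 and Proposition 24 give one reduction.

For the other, recall that graph isomorphism reduces, by subdividing edges, to side-preserving isomorphism of connected bipartite graphs with at least one edge. Subdivide such a graph once more. Put $\mathbb Z/6$ on each midpoint, its subgroup of order 2 on each left vertex, and its subgroup of order 3 on each right vertex. Give each half-edge the smaller of its two vertex groups, with inclusions as embeddings. Let $G$ be the fundamental group.

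Every finite subgroup of $G$ fixes a non-empty subtree of the Bass–Serre tree. For a subgroup of order 2, this subtree uses only edges with stabilizer of order 2, so it projects into the star of a single left vertex. The subgroups of order 2 in the vertex groups of one star are conjugate. Hence conjugacy classes of subgroups of order 2 correspond to left vertices. In the same way, those of order 3 correspond to right vertices and those of order 6 to edges. Containment up to conjugacy is incidence. So $G$ determines the bipartite graph, and conversely.

The inclusions define a homomorphism $G\to\mathbb Z/6$ that sends stable letters to $0$. Its kernel $F$ acts freely on the tree. The quotient by $F$ has one vertex or edge for each coset in $\mathbb Z/6$ of each vertex or edge group. The group $\mathbb Z/6$ acts on this finite graph by translation and fixes the midpoints. Taking a midpoint as base point, we get $G=F\rtimes\mathbb Z/6$. A spanning tree gives a basis of $F$ and the action on that basis in polynomial time. ∎

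## 8 Conclusion and open questions

Isomorphism of context-free groups can be decided in polynomial space from grammars, and in quasipolynomial time from virtually free presentations. We have not settled the following questions.

- Is the problem for grammars PSPACE-hard?
- Is the problem for virtually free presentations of unbounded index in NP, or even reducible to graph isomorphism in polynomial time?
- Do polynomially many slide moves always suffice in Proposition 3? This was asked in [22]. Our invariant gives no polynomial bound.
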